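\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Fundamental groups of Ricci flat manifolds]{Fundamental groups of Ricci flat manifolds with quadratic curvature decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we consider the fundamental group of a complete noncompact Ricci flat manifold with quadratic curvature decay. When the ends spread no faster than cones, we show that the group is virtually abelian, in every dimension and at every rate of collapse. We also bound the distortion of its orbits by that of an extremal Kasner metric. As a second application of the method, we prove that a compact ancient Ricci flow of Type I has virtually abelian fundamental group.
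\end{abstract}

\maketitle

\section{Introduction}

For a compact manifold with nonnegative Ricci curvature, the splitting theorem of Cheeger and Gromoll \cite{CG} shows that the fundamental group is virtually abelian, that is, it has an abelian subgroup of finite index. The noncompact case is different. By Milnor \cite{M} and Gromov \cite{G}, finitely generated subgroups of the fundamental group are virtually nilpotent. Conversely, Wei \cite{W} and Wilking \cite{Wi} realized every finitely generated virtually nilpotent group by a complete metric of positive Ricci curvature. Even finite generation may fail \cite{BNS}.

These constructions exploit the flexibility of an inequality, and one is led to ask whether a nilpotent group that is not virtually abelian can be the fundamental group of a complete \emph{Ricci flat} manifold. To our knowledge this is open. The splitting theorem does not decide it, since there are complete Ricci flat manifolds with infinite fundamental group whose universal cover does not split \cite{KRWY}.

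The closest general results are due to Pan. Under $Ric\geq 0,$ he proved virtual abelianness when minimal geodesic loops escape from bounded sets at a sublinear rate \cite{P1}, and when their escape rate is not maximal and the asymptotic cones of the universal cover are metric cones \cite{P2}. Neither condition holds for the Kasner ends in \cite{KRWY}, along which an essential loop shrinks like a power of the distance. The structure of the end is understood when the curvature decays faster than quadratically and the holonomy is controlled \cite{CL}. For the fundamental groups of gravitational instantons in dimension four we refer to \cite{GI}.

We answer the question for a class of manifolds that allows such shrinking. Fix $p\in M$ and write $r(x):=d(p,x).$ The manifold has \emph{quadratic curvature decay} if
\begin{equation}
|Rm|\leq K\,r^{-2} \label{i1}
\end{equation}
for some constant $K.$ We call it \emph{subconical} if there is a smooth function $\rho$ such that
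\begin{equation}
\rho \rightarrow \infty ,\qquad |\nabla \rho |\rightarrow 1,\qquad Hess(\rho )\leq \frac{1+o(1)}{\rho }\,g \label{i2}
\end{equation}
at infinity. For an end of the form $d\rho ^{2}+g_{\rho },$ this says that the cross sections expand no faster than those of a cone. They may shrink at any rate. Both conditions hold for ALE, ALF, AF, ALG, ALG$^{\ast }$, ALH, ALH$^{\ast }$ and Kasner ends.

\begin{theorem}
\label{A} Let $(M^{n},g)$ be a complete noncompact Ricci flat manifold which has quadratic curvature decay and is subconical. Then $\pi _{1}(M)$ is finitely generated and virtually abelian.
\end{theorem}

In particular, no vector bundle over a compact nilmanifold other than a torus carries such a metric. The theorem has a quantitative form. For $\gamma \in \pi _{1}(M,p),$ let $|\gamma |$ be the length of a shortest loop representing it, and set
\begin{equation*}
q:=\frac{n-3}{n-1}.
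\end{equation*}

\begin{theorem}
\label{B} Let $(M^{n},g)$ be as in Theorem \ref{A}, with $n\geq 5,$ and fix a finite generating set of $\pi _{1}(M,p).$ For every $a>1+q$ there is a constant $C$ such that each $\gamma$ has word length at most $C|\gamma |^{a}.$
\end{theorem}

The exponent is the best possible at the level of Ricci flat ends.

\begin{example}
The Kasner metric
\begin{equation*}
dt^{2}+t^{-2q}dz^{2}+t^{\frac{4}{n-1}}\left( d\theta _{1}^{2}+\dots +d\theta _{n-2}^{2}\right)
\end{equation*}
on $[1,\infty )\times \mathbb{T}^{n-1}$ is Ricci flat and satisfies (\ref{i1}) and (\ref{i2}). A shortest based loop winding $k$ times around the $z$ circle has length comparable to $\min_{t}(t+kt^{-q}),$ hence to $k^{1/(1+q)}.$
\end{example}

Let us describe the argument. The center of a nonabelian nilpotent group is at least quadratically distorted. That this distortion is visible in asymptotic cones is an idea of Pan \cite{P2,P3}. We use it to produce, on a collapsed limit of $M,$ a local Killing field that decays almost like $r^{-1}.$ We then show that no such field decays faster than $r^{-q}.$ The fields of fastest decay commute, so the logarithm of their volume is subharmonic. If this function is single valued, the limit is parabolic and some ray has small mean curvature. If it is multivalued, the cross section has an infinite cover, and the second variation formula again yields such a ray. In both cases the Riccati equation gives the bound.

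The first half of this argument also applies to the Ricci flow. Bamler \cite{B} showed that noncollapsed ancient flows have finite fundamental group. There are many collapsed ancient flows of Type I, see \cite{BKN}, and products with flat tori show that the group can then be infinite.

\begin{theorem}
\label{C} Let $(M,g(t)),$ $t\leq -1,$ be a Ricci flow on a compact manifold with $|Rm|\leq K/|t|.$ Then $\pi _{1}(M)$ is virtually abelian.
\end{theorem}

We should stress that the question for arbitrary complete Ricci flat manifolds is not settled here. We do not know whether (\ref{i1}) or (\ref{i2}) can be removed.

Section \ref{Cones} describes the limits of $M$ at infinity. The decay estimate for Killing fields occupies Section \ref{Killing}. Theorems \ref{A} and \ref{B} are proved in Section \ref{Groups}, and Theorem \ref{C} in Section \ref{Flows}.

\section{Asymptotic cones\label{Cones}}

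In this section and the next, $M$ satisfies the hypotheses of Theorem \ref{A}. We begin with the standard description of limits that collapse with bounded curvature, due to Fukaya \cite{F}. We use the formulation of \cite[Section 5]{L1}.

Fix a ray $\sigma$ from $p,$ let $R_{i}\rightarrow \infty$ and put $g_{i}:=R_{i}^{-2}g.$ We pass to subsequences freely. Then $(M,g_{i},p)$ converges to an asymptotic cone $(X,o).$ We write $r=d(o,\cdot )$ and $X^{\ast }=X\setminus \{o\}.$

For a small $\varepsilon _{0}=\varepsilon _{0}(n,K),$ the exponential map of $g_{i}$ at a point at distance $r$ from $p$ is a local diffeomorphism on the ball of radius $\varepsilon _{0}r.$ So is the normal exponential map of $\sigma$ on the tube
\begin{equation*}
T:=\{(t,v)\in (0,\infty )\times \mathbb{R}^{n-1}:\ |v|<\varepsilon _{0}t\}.
\end{equation*}
We denote $u_{s}:=(s,0)\in T.$ Let $U$ be the disjoint union of $T$ and countably many such balls, whose centers converge to a dense subset of $X^{\ast }.$ Let $\pi _{i}:U\rightarrow M$ be the resulting map.

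As $M$ is Ricci flat, (\ref{i1}) gives scale invariant bounds for all derivatives of the curvature. Hence $\pi _{i}^{\ast }g_{i}$ converges smoothly to a Ricci flat metric $h,$ and $\pi _{i}$ converges to a local submetry $\pi :U\rightarrow X^{\ast }.$ The local diffeomorphisms $\varphi$ with $\pi _{i}\circ \varphi =\pi _{i}$ form pseudogroups $\G_{i}.$ These converge to a closed pseudogroup $\G$ of local isometries of $h,$ and $X^{\ast }=U/\G.$ We call $(U,h,\G)$ a \emph{limit} of $M,$ and identify functions on $X^{\ast }$ with $\G$-invariant functions on $U.$ The following facts will be used.

\begin{enumerate}
\item[(L1)] The local Killing fields whose flows belong to $\G$ form a $\G$-invariant, locally constant sheaf $\g$ of nilpotent Lie algebras. An element of $\G$ that moves a point $u$ by a small distance is the composition of $\exp Z,$ for a small $Z\in \g_{u},$ with an element of the compact isotropy group of $u.$ If its $1$-jet at $u$ is close to that of the identity, it is equal to $\exp Z$ for a small $Z.$

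\item[(L2)] An element of $\G$ defined near a compact convex subset of $T$ is, on that subset, a smooth limit of elements of $\G_{i}.$ This follows from the convergence of germs by path lifting.

\item[(L3)] The principal orbits form an open dense subset of $X^{\ast },$ the regular part. It is a Riemannian manifold over which $\pi$ is a Riemannian submersion. The orbit type is constant on the interior of a locally minimizing geodesic of $X^{\ast }.$ These are the principal orbit theorem and Kleiner's lemma \cite[Chapter 3]{AB}, whose proofs are local.
\end{enumerate}

A $\G$-path is a finite sequence of paths in $U$ joined by germs of $\G.$ Germs of $\g$ can be continued along $\G$-paths, and the result depends only on the homotopy class. We measure them by
\begin{equation*}
\Vert Z\Vert ^{2}:=|Z|^{2}+r^{2}|\nabla Z|^{2}.
\end{equation*}
A Killing field satisfies $|\nabla ^{2}Z|\leq C|Rm||Z|.$ Therefore
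\begin{equation}
\left\vert \nabla \log \Vert Z\Vert \right\vert \leq \frac{C}{r}\qquad \text{and}\qquad \Vert \lbrack Z,W]\Vert \leq \frac{C}{r}\Vert Z\Vert \,\Vert W\Vert . \label{c1}
\end{equation}

\begin{lemma}
\label{Radial} In every limit, $r$ is locally $C^{1,1}$ on $U$ and $|\nabla r|=1.$ The flow of $r\nabla r$ defines bijections $\delta _{\lambda }$ of $X$ with $r\circ \delta _{\lambda }=\lambda r.$ For $\lambda \geq 1,$ the flow multiplies the length of any $\G$-path by at most $\lambda .$ In particular, $\delta _{\lambda }$ is $\lambda$-Lipschitz on $X.$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Radial}]
By (\ref{i2}), $\rho /r\rightarrow 1$ on $M,$ so $\rho /R_{i}$ converges to $r.$ The flow lines of $\nabla \rho$ converge to rays from $o,$ and these cover $X.$ Thus on $U$ the function $r$ is locally a constant plus the distance to a lower level set. It is also a constant minus the distance to a higher level set. Being both semiconcave and semiconvex, it is $C^{1,1}.$

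The last condition in (\ref{i2}) passes to the limit and gives $Hess(r)\leq h/r$ almost everywhere. Since $\nabla r$ lies in the kernel of $Hess(r),$ we get
\begin{equation*}
\nabla (r\nabla r)=dr\otimes dr+r\,Hess(r)\leq h.
\end{equation*}
The field $r\nabla r$ is $\G$-invariant, and the remaining claims follow.
\end{proof}

We refer to the flow lines of $\nabla r$ as radial geodesics. By a diagonal argument, a tangent cone of $X$ at $o$ is again an asymptotic cone of $M.$

\begin{lemma}
\label{Cone} On a tangent cone $X^{\prime }$ of $X$ at $o,$ each $\delta _{\lambda }$ is a homothety.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Cone}]
Recall that a surjective $1$-Lipschitz map from a compact metric space to itself is an isometry \cite[Theorem 1.6.15]{BBI}. Let $B_{s}$ be the closed ball of radius $s$ about $o$ in $X,$ with distances divided by $s.$ For $s<t,$ Lemma \ref{Radial} gives a surjective $1$-Lipschitz map $B_{s}\rightarrow B_{t}.$ So any two limits of $B_{s}$ as $s\rightarrow 0$ admit such maps onto each other, and are isometric.

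The rescaled balls $B_{s}^{\prime }$ of $X^{\prime }$ are all limits of this kind. For $\lambda \geq 1,$ the map $\delta _{\lambda }:B_{s}^{\prime }\rightarrow B_{\lambda s}^{\prime }$ is then a surjective $1$-Lipschitz map between isometric compact spaces. Hence it is an isometry.
\end{proof}

The next result is a variant of the halfway argument of Sormani \cite{S}.

\begin{lemma}
\label{Half} There exist $\varepsilon >0$ and $l_{0}$ such that every $\gamma \in \pi _{1}(M,p)$ with $|\gamma |\geq l_{0}$ is a product of two elements of length at most $(1-\varepsilon )|\gamma |.$ In particular, $\pi _{1}(M)$ is finitely generated.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Half}]
Let $m$ be the midpoint of a shortest loop in the class $\gamma .$ If $r(m)\leq (\frac{1}{2}-\varepsilon )|\gamma |,$ we split the loop along a minimizing geodesic from $m$ to $p.$

So if the Lemma fails, there are geodesic loops of length $R_{i}\rightarrow \infty$ whose midpoints satisfy $r(m_{i})/R_{i}\rightarrow \frac{1}{2}.$ In the corresponding limit we obtain a geodesic $c$ of $U$ with $r(c(t))=\frac{1}{2}-|t|$ for small $t.$ This is impossible, as $r$ is differentiable.
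\end{proof}

\section{Killing vector fields\label{Killing}}

The aim of this section is the following bound on the rate at which a collapsing direction can shrink.

\begin{theorem}
\label{Decay} Assume that $n\geq 5.$ Let $(U,h,\G)$ be a limit of $M$ and let $Z$ be a section of $\g$ over $T.$ Then $s^{b}\Vert Z\Vert (u_{s})$ is bounded on $0<s\leq 1$ for every $b>q.$
\end{theorem}

The proof needs four lemmas. The first one accounts for the value of $q.$

\begin{lemma}
\label{Riccati} Let $n\geq 5$ and $\varepsilon \geq 0.$ Let $\mathcal{R}(t),$ $t\geq 1,$ be symmetric trace free matrices of size $n-1$ with $|\mathcal{R}|\leq Ct^{-2}.$ Suppose that $S^{\prime }+S^{2}+\mathcal{R}=0$ has a symmetric solution on $[1,\infty )$ with
\begin{equation}
\liminf_{t\rightarrow \infty }\frac{1}{\log t}\int_{1}^{t}\tr S\leq 1+\varepsilon . \label{k1}
\end{equation}
If a nonzero solution of $Z^{\prime \prime }+\mathcal{R}Z=0$ satisfies $|Z|+t|Z^{\prime }|\leq t^{-b+o(1)}$ with $b>q,$ then $b^{2}\leq q^{2}+\varepsilon .$
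\end{lemma}

\begin{proof}[Proof of Lemma \ref{Riccati}]
By Riccati comparison, any symmetric solution on $[1,\infty )$ satisfies $|S|\leq C/t.$ Put $\eta :=Z^{\prime }-SZ$ and $\phi :=\langle \eta ,Z\rangle .$ Then $\eta ^{\prime }=-S\eta ,$ $\phi ^{\prime }=|\eta |^{2}$ and $\phi \rightarrow 0$ at infinity. So either $\eta \equiv 0$ or $\phi <0$ everywhere. In the second case, differentiation shows that $S+\phi ^{-1}\eta \otimes \eta$ is another solution. It has smaller trace and maps $Z$ to $Z^{\prime }.$ We may therefore assume that $Z^{\prime }=SZ.$

Let $H:=t\tr S$ and $P:=-t(\log |Z|)^{\prime }.$ Since $-P/t$ is the diagonal entry of $S$ in the direction of $Z,$
\begin{equation*}
H-tH^{\prime }=t^{2}|S|^{2}\geq P^{2}+\frac{(H+P)^{2}}{n-2}.
\end{equation*}
Average this with respect to $dt/t$ over intervals $[1,t_{j}]$ realizing the lower limit in (\ref{k1}). As $H$ is bounded, the term $tH^{\prime }$ disappears in the limit. Along a subsequence, the averages of $H$ and $P$ converge to numbers $\bar{H}\leq 1+\varepsilon$ and $\bar{P}\geq b.$ By Jensen's inequality,
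\begin{equation*}
F(\bar{H},\bar{P})\leq 0,\qquad \text{where}\quad F(x,y):=y^{2}+\frac{(x+y)^{2}}{n-2}-x.
\end{equation*}
In particular $\bar{H}\geq 0,$ and so $F(\bar{H},\bar{P})\geq F(\bar{H},q)+b^{2}-q^{2}.$

Now $F(1,q)=0$ and $\partial _{x}F(1,q)=\frac{4}{n-1}-1\in (-1,0].$ By convexity, $F(x,q)\geq -\varepsilon$ for $x\leq 1+\varepsilon .$ The conclusion follows.
\end{proof}

The next identity is well known, and underlies the study of almost Ricci flat collapse in \cite{NT,L2}. It is the step at which the upper bound on the Ricci curvature is essential.

\begin{lemma}
\label{Sub} Let $Z_{1},\dots ,Z_{k}$ be commuting Killing fields, linearly independent over $\mathbb{R},$ on a connected Ricci flat manifold. Then $\zeta :=\frac{1}{2}\log \det \langle Z_{a},Z_{b}\rangle$ is finite on a dense open set and is subharmonic.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Sub}]
Let $V$ be the pointwise span of the fields, and consider a point near which it has constant rank. Suppose that a linear combination $Z$ vanishes at this point. There $\nabla Z$ takes values in $V,$ because $Z$ is a section of $V.$ It also vanishes on $V,$ because the fields commute. Being skew symmetric, it is zero, and thus $Z\equiv 0.$ This proves the first claim.

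At a point where $\zeta$ is finite, we may take the $Z_{a}$ orthonormal. The functions $G_{ab}:=\langle Z_{a},Z_{b}\rangle$ satisfy
\begin{equation*}
\Delta G_{ab}=2\langle \nabla Z_{a},\nabla Z_{b}\rangle \qquad \text{and}\qquad \nabla _{v}G_{ab}=2\langle \nabla _{v}Z_{a},Z_{b}\rangle ,
\end{equation*}
and the last expression is zero for $v\in V.$ For an orthonormal basis $e_{\alpha }$ of $V^{\perp }$ we obtain
\begin{equation*}
\Delta \zeta =\sum_{a}|\nabla Z_{a}|^{2}-\frac{1}{2}\sum_{a,b}|\nabla G_{ab}|^{2}=\sum_{a,\alpha ,\beta }\langle \nabla _{e_{\alpha }}Z_{a},e_{\beta }\rangle ^{2}\geq 0.
\end{equation*}
Since $\zeta$ is continuous with values in $[-\infty ,\infty ),$ it is subharmonic everywhere.
\end{proof}

In the next two lemmas, $Y$ denotes the component of $X^{\ast }$ containing $\pi (T).$ A radial geodesic in $Y$ is called \emph{$\varepsilon$-slow} if the Riccati equation on its normal bundle has a symmetric solution that exists for all large $r$ and satisfies (\ref{k1}). The choice of the initial point does not affect this condition.

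\begin{lemma}
\label{Parabolic} Suppose that $Y$ carries a subharmonic function $\zeta ,$ finite on a dense set, with $\zeta \rightarrow -\infty$ as $r\rightarrow \infty .$ Then $Y$ contains a $0$-slow radial geodesic.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Parabolic}]
Let $V_{i}(s)$ be the volume of the ball of radius $s$ about $p$ in $(M,g_{i}).$ By the Bishop-Gromov theorem we may assume that $v_{i}:=V_{i}/V_{i}(1)$ converges locally uniformly to a function $v.$ We first claim that
\begin{equation}
\int_{1}^{\infty }\frac{s}{v(s)}\,ds=\infty . \label{k2}
\end{equation}
Assume otherwise. Let $\mathcal{H}_{i}$ be the heat kernel of $g_{i}.$ The estimates of Li and Yau \cite{LY} give
\begin{equation*}
\frac{c}{v_{i}(\sqrt{t})}\,e^{-r^{2}/3t}\leq V_{i}(1)\,\mathcal{H}_{i}(p,\cdot ,t)\leq \frac{C}{v_{i}(\sqrt{t})}\,e^{-r^{2}/5t}.
\end{equation*}
Away from $p,$ the functions $V_{i}(1)\int_{0}^{\tau }\mathcal{H}_{i}(p,\cdot ,t)\,dt$ have Laplacian between $0$ and $C/v_{i}(\sqrt{\tau }).$ Pull them back to $U,$ and let first $i\rightarrow \infty$ and then $\tau \rightarrow \infty .$ By elliptic estimates we obtain an invariant harmonic function $G$ with
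\begin{equation*}
0<G\leq C\int_{0}^{\infty }\frac{e^{-r^{2}/5t}}{v(\sqrt{t})}\,dt.
\end{equation*}
The right side is finite and tends to zero as $r\rightarrow \infty .$

Let $G_{0}$ be the minimum of $G$ on $Y\cap \{r=1\}.$ For every $A>0,$ the maximum principle gives
\begin{equation*}
\zeta -A(G-G_{0})\leq \max_{Y\cap \{r=1\}}\zeta \qquad \text{on }Y\cap \{r\geq 1\}.
\end{equation*}
Letting $A\rightarrow \infty ,$ we find that $\zeta =-\infty$ for large $r.$ This contradiction proves (\ref{k2}). Consequently, there are $T_{j}\geq 2^{j}$ with $v(T_{j}+3)\leq T_{j}^{2+o(1)}.$

We now work in $(M,g_{i}).$ Let $d_{i}$ be the distance to the smooth hypersurface $\{\rho =L_{i}R_{i}\}.$ By (\ref{i2}), if $L_{i}\rightarrow \infty$ slowly enough, then $L_{i}-d_{i}$ converges to $r.$ Let $A_{i}$ be the ball of radius $\frac{1}{2}$ about $\pi _{i}(u_{2}).$ Its volume is at least $cV_{i}(1).$

For $x\in A_{i}$ outside the cut locus of the hypersurface, let $\Phi _{t}(x)$ be the flow of $-\nabla d_{i},$ and let $J(x,t)$ be its Jacobian. Each $\Phi _{t}$ is injective, with image in the ball of radius $t+3$ about $p.$ Since $d_{i}$ oscillates by at most $1$ on $A_{i},$ a given point belongs to $\Phi _{t}(A_{i})$ only for $t$ in an interval of length $1.$ Hence
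\begin{equation*}
\int_{A_{i}}\int_{0}^{T_{j}}J(x,t)\,dt\,dx\leq V_{i}(T_{j}+3)\qquad \text{whenever }T_{j}\leq L_{i}-4.
\end{equation*}
Divide by $j^{2}V_{i}(T_{j}+3)$ and sum over $j.$ This yields a point $x_{i}\in A_{i}$ such that, for all these $j,$
\begin{equation}
\int_{0}^{T_{j}}J(x_{i},t)\,dt\leq Cj^{2}v_{i}(T_{j}+3). \label{k3}
\end{equation}

The geodesics $\Phi _{t}(x_{i})$ converge to a radial geodesic in $Y.$ Along them $S_{i}:=-Hess(d_{i})$ solves the Riccati equation, and $\partial _{t}\log J=\tr S_{i}.$ By Riccati comparison, $S_{i}$ is uniformly bounded below on $[0,1],$ and uniformly bounded on compact subsets of $[1,\infty ).$ Thus $J(x_{i},1)\geq c,$ and $S_{i}$ converges to a solution $S$ on $[1,\infty ).$ By (\ref{k3}), there are $t_{j}\in \lbrack T_{j}/2,T_{j}]$ with
\begin{equation*}
\exp \int_{1}^{t_{j}}\tr S\leq T_{j}^{1+o(1)}.
\end{equation*}
This is (\ref{k1}) with $\varepsilon =0.$
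\end{proof}

\begin{lemma}
\label{Cover} Suppose that the maps $\delta _{\lambda }$ are homotheties, and that $Y$ has a connected covering space with infinitely many sheets. Then $Y$ contains an $\varepsilon$-slow radial geodesic for every $\varepsilon >0.$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Cover}]
The radial flow commutes with $\G,$ so it preserves the regular part of $Y.$ There it is a flow of homotheties of a Riemannian manifold, generated by $\nabla (r^{2}/2).$ Hence $r$ is smooth on the regular part, and the metric is a Riemannian cone $dr^{2}+r^{2}g_{\Sigma }.$ By (L3) the regular part is dense and locally convex. Therefore $Y$ is locally isometric to the metric cone over the compact length space $\Sigma :=Y\cap \{r=1\}.$ Let $k$ be its dimension.

The induced cover of $\Sigma$ is noncompact. For any $l\geq 4$ it contains a minimizing unit speed geodesic $c(\tau ),$ $0\leq \tau \leq l,$ starting at a regular point. The cone over $c$ is a flat sector, and its short straight segments are minimizing in the cover of $Y.$ By (L3), the interior of the sector consists of regular points.

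Let $e:=r^{-1}\partial _{\tau },$ and let $\mathbf{N}$ be the mean curvature vector of the fibers of $\pi .$ O'Neill's formula \cite[9.36]{Be} and the vanishing of the Ricci curvature of $h$ imply
\begin{equation*}
Ric_{Y}(e,e)+\langle \nabla _{e}\mathbf{N},e\rangle \geq 0.
\end{equation*}
On the cone we have
\begin{equation*}
r^{2}Ric_{Y}(e,e)=Ric_{\Sigma }(c^{\prime },c^{\prime })-(k-1),\qquad \nabla _{e}e=-\frac{\nabla r}{r},\qquad \Delta _{h}r=\frac{k}{r}-\langle \mathbf{N},\nabla r\rangle .
\end{equation*}
With $\nu :=r\langle \mathbf{N},e\rangle ,$ the inequality becomes
\begin{equation}
r\Delta _{h}r\leq 1+Ric_{\Sigma }(c^{\prime },c^{\prime })+\partial _{\tau }\nu . \label{k4}
\end{equation}

For $1\leq \tau \leq l-1,$ the straight segment tangent to $e$ is minimizing in the cover for a length $r/2$ in both directions. So the fiber has no focal point in the interior of the horizontal lift of either half. Together with (\ref{i1}), this bounds its second fundamental form in the direction $e$ by $C/r.$ That is, $|\nu |\leq C(n,K).$

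Multiply (\ref{k4}) by $\phi ^{2},$ where $\phi :=\sin \frac{\pi (\tau -1)}{l-2},$ and integrate over $[1,l-1].$ The second variation inequality for $c$ controls the Ricci term, and integration by parts controls the last term. We get
\begin{equation*}
\int_{1}^{l-1}\phi ^{2}\,r\Delta _{h}r\,d\tau \leq \left( 1+\frac{C}{l}\right) \int_{1}^{l-1}\phi ^{2}\,d\tau
\end{equation*}
for every $r.$

Along each radial geodesic over the sector, $Hess_{h}(r)$ solves the Riccati equation on $(0,\infty ).$ In particular $|r\Delta _{h}r|\leq C.$ Averaging with respect to $dr/r$ and applying Fatou's lemma, we find a radial geodesic that is $(C/l)$-slow. As $l$ is arbitrary, we are done.
\end{proof}

With these preparations, we can prove Theorem \ref{Decay}.

\begin{proof}[Proof of Theorem \ref{Decay}]
Suppose that $s^{b}\Vert Z\Vert (u_{s})$ is unbounded. Choose $s_{j}\rightarrow 0$ such that its maximum over $[s_{j},1]$ is attained at $s_{j}.$ Rescale the limit by $s_{j}^{-1},$ and normalize the field to have norm one at $u_{1}.$ The resulting fields satisfy
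\begin{equation*}
\Vert Z_{j}\Vert (u_{t})\leq t^{-b}\qquad \text{for }1\leq t\leq s_{j}^{-1}.
\end{equation*}
By (\ref{c1}) they subconverge to a nonzero Killing field. By (L2), their flows are approximated by elements of $\G_{i}.$ Now use the scales $s_{j}R_{i(j)},$ with $i(j)$ sufficiently large. We obtain a new limit of $M,$ for which we keep the same notation, and a nonzero section $Z$ of $\g$ over $T$ with
\begin{equation}
\Vert Z\Vert (u_{t})\leq t^{-b}\qquad \text{for all }t\geq 1. \label{k5}
\end{equation}
By Lemma \ref{Cone}, the maps $\delta _{\lambda }$ of this limit are homotheties.

For a point $u$ over $Y$ and $0\neq W\in \g_{u},$ continue $W$ along the radial geodesic from $u$ and define
\begin{equation*}
\chi (W):=\limsup_{r\rightarrow \infty }\frac{\log \Vert W\Vert }{\log r}.
\end{equation*}
This is finite by (\ref{c1}). With $\chi (0):=-\infty ,$ its sublevel sets are linear subspaces, so it takes finitely many values.

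Let $u^{\prime }$ be joined to $u$ by a short path. The radial flow gives a homotopy of this path. By Lemma \ref{Radial}, its length at distance $r$ is at most $Cr.$ So by (\ref{c1}), the norms of the continuations of $W$ from $u$ and from $u^{\prime }$ differ by a bounded factor. Hence $\chi$ is preserved by continuation along every $\G$-path over $Y.$

Let $\chi _{0}$ be the least value of $\chi$ on nonzero germs, and let $E:=\{W:\chi (W)\leq \chi _{0}\}.$ This is a nonzero, invariant, locally constant subsheaf of $\g$ over $Y,$ and $\chi _{0}\leq -b$ by (\ref{k5}). For $W,W^{\prime }\in E,$ (\ref{c1}) gives
\begin{equation*}
\chi ([W,W^{\prime }])\leq 2\chi _{0}-1<\chi _{0}.
\end{equation*}
Thus $E$ is abelian.

Each local basis of $E$ defines a subharmonic function $\zeta$ as in Lemma \ref{Sub}. The flows of $\g$ act on $E$ unipotently, since $\g$ is nilpotent, and the isotropy groups are compact. All these maps have determinant $\pm 1$ on $E.$ By (L1), $\zeta$ descends to a neighborhood of each point of $Y.$ A change of basis adds a constant to $\zeta .$ So the germs of these functions form a covering space of $Y,$ whose holonomy acts by translations of $\mathbb{R}.$ There are two cases.

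If the holonomy is trivial, we obtain a global subharmonic function $\zeta$ on $Y.$ The comparison of norms above is locally uniform in $u^{\prime },$ and $Y\cap \{r=1\}$ is compact. As $\chi _{0}<0,$ it follows that $\zeta \rightarrow -\infty$ uniformly as $r\rightarrow \infty .$ So Lemma \ref{Parabolic} applies. If the holonomy is nontrivial, then it is infinite, and Lemma \ref{Cover} applies.

In either case, $Y$ contains an $\varepsilon$-slow radial geodesic for every $\varepsilon >0.$ A nonzero element of $E$ preserves $r,$ so it restricts to a normal Jacobi field along this geodesic. This Jacobi field is nonzero for a suitable element. Indeed, if $W$ vanishes along the geodesic, then $\nabla W$ is parallel along it, and $\chi (W)=1$ unless $W=0.$ Lemma \ref{Riccati} now gives $b^{2}\leq q^{2}+\varepsilon .$ For small $\varepsilon$ this contradicts $b>q.$
\end{proof}

\section{Fundamental groups\label{Groups}}

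In this section we show that distortion in the fundamental group produces a Killing field that is large near the vertex. Theorems \ref{A} and \ref{B} then follow from Theorem \ref{Decay}.

By Lemma \ref{Half} and \cite{M,G}, the group $\pi _{1}(M)$ is finitely generated and virtually nilpotent. Our hypotheses pass to finite covers, and the conclusions descend from them. So we assume that $\Gamma :=\pi _{1}(M)$ is torsion free and nilpotent.

Let $\mathfrak{n}$ be the Lie algebra of the Malcev completion of $\Gamma .$ Let $z$ be a linear form on $\mathfrak{n}$ that vanishes on $[\mathfrak{n},[\mathfrak{n},\mathfrak{n}]],$ and write
\begin{equation*}
z(\alpha ):=z(\log \alpha ),\qquad \omega (\alpha ,\beta ):=z([\log \alpha ,\log \beta ]).
\end{equation*}
By the Campbell-Hausdorff formula, $\omega$ is a homomorphism in each variable, and
\begin{equation}
\begin{gathered}
z(\alpha \beta )=z(\alpha )+z(\beta )+\tfrac{1}{2}\omega (\alpha ,\beta ), \\
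z(\alpha ^{j})=jz(\alpha ),\qquad z(\alpha \beta \alpha ^{-1}\beta ^{-1})=\omega (\alpha ,\beta ).
\end{gathered} \label{g1}
\end{equation}

Lift $\sigma$ to a ray $\tilde{\sigma}$ in the universal cover $\widetilde{M}.$ For $R\geq 1,$ put $g_{R}:=R^{-2}g$ and $x_{R}:=\tilde{\sigma}(R),$ and define
\begin{equation*}
\ell _{R}(\gamma ):=d_{g_{R}}(x_{R},\gamma x_{R}).
\end{equation*}
There is a constant $D$ with the following properties.

\begin{enumerate}
\item[(a)] $\ell _{R}\leq s\,\ell _{sR}+D$ for $1/R\leq s\leq 1.$

\item[(b)] For each $A$ there is $m$ such that, for all large $R,$ every $\gamma$ with $\ell _{R}(\gamma )\leq A$ is a product of at most $m$ elements with $\ell _{R/2}\leq D.$

\item[(c)] $Ric(g_{R})\geq -D.$
\end{enumerate}

Indeed, $\ell _{R}(\gamma )$ differs from $|\gamma |/R$ by at most $2.$ This gives (a), and it gives (b) after a bounded number of applications of Lemma \ref{Half}. Define
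\begin{equation*}
N(R):=\max \left\{ |z(\alpha )|,\ |\omega (\alpha ,\beta )|:\ \ell _{R}(\alpha ),\,\ell _{R}(\beta )\leq D+1\right\} .
\end{equation*}
By (a), this function is locally bounded. Also by (a), a fixed $\alpha$ satisfies $\ell _{R}(\alpha ^{j})\leq D+1$ for $0\leq j\leq cR.$ Therefore
\begin{equation}
N(R)\geq cR^{2}\quad \text{for large }R,\text{ if }\omega \neq 0. \label{g2}
\end{equation}

Given a limit, lift $\pi _{i}|_{T}$ to a map $\tilde{\pi}_{i}:T\rightarrow \widetilde{M}$ with $\tilde{\pi}_{i}(u_{s})=x_{sR_{i}}.$ Let $h_{s}$ be the limit of $\tilde{\pi}_{i}^{\ast }g_{sR_{i}}.$ In the present setting, $h_{s}=s^{-2}h.$ The proof of the next result uses only (a), (b), (c), (L1) and (L2).

\begin{proposition}
\label{Field} Let $a>0.$ If $R^{-a}N(R)$ is unbounded, then there exist a limit, a section $Z$ of $\g$ over $T$ and a constant $c>0$ such that
\begin{equation*}
|Z|_{h_{s}}(u_{s})\geq c\,s^{-a}\qquad \text{for all }0<s\leq 1.
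\end{equation*}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Field}]
From (b) and (\ref{g1}) we get $N(R)\leq CN(R/2)$ for large $R.$ Using (a), and then (b) at the scale $2R,$ we also get
\begin{equation}
|z(\alpha )|+|\omega (\alpha ,\beta )|\leq C(A)N(R)\qquad \text{if }\ \ell _{R}(\alpha ),\,\ell _{R}(\beta )\leq A. \label{g3}
\end{equation}
Choose $R_{i}\rightarrow \infty$ such that, with $N_{i}:=N(R_{i})>0,$
\begin{equation}
N(sR_{i})\leq 2s^{a}N_{i}\qquad \text{for }1/R_{i}\leq s\leq 1. \label{g4}
\end{equation}
Pass to the corresponding limit.

We first construct $Z.$ Fix a small $\varepsilon >0.$ By (c), the ball of radius $D+1$ about $x_{R_{i}}$ in $(\widetilde{M},g_{R_{i}})$ is covered by a bounded number of balls of radius $\varepsilon .$ Over each of them, identify frames by parallel transport to the center along minimizing geodesics. As $O(n)$ is compact, there is $J=J(\varepsilon )$ with the following property. Among any $J+1$ orthonormal frames over the large ball, two agree up to $\varepsilon$ after parallel transport along a path of length at most $2\varepsilon .$

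Let $\eta$ be a power of $\frac{1}{2}$ with $\eta J(4D+4)\leq 1.$ By the definition of $N$ and the last identity in (\ref{g1}), there is $\gamma _{i}$ with
\begin{equation*}
\ell _{\eta R_{i}}(\gamma _{i})\leq 4D+4\qquad \text{and}\qquad |z(\gamma _{i})|=N(\eta R_{i})\geq c_{0}N_{i}.
\end{equation*}
Here $c_{0}>0$ is independent of $i.$ By (a), $\ell _{R_{i}}(\gamma _{i}^{j})\leq D+1$ for $0\leq j\leq J.$

Apply these powers to a frame at $x_{R_{i}},$ select two images that nearly agree, and lift the connecting path to $T.$ We obtain a nonzero power $\alpha _{i}$ of $\gamma _{i}$ and a germ $\varphi _{i}\in \G_{i}$ at $u_{1}$ such that
\begin{equation*}
\tilde{\pi}_{i}\circ \varphi _{i}=\alpha _{i}\circ \tilde{\pi}_{i},\qquad |z(\alpha _{i})|\geq c_{0}N_{i}.
\end{equation*}
The $1$-jet of $\varphi _{i}$ is within $C\varepsilon$ of that of the identity. If $\varepsilon$ was chosen small enough, (L1) shows that $\varphi _{i}$ subconverges to $\exp Z$ for a small $Z\in \g_{u_{1}}.$ Since $T$ is simply connected, $Z$ extends to $T.$

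Now fix $s$ and a number $w>|Z|_{h_{s}}(u_{s}).$ Take an integer $m\geq w$ so large that $\exp (Z/m)$ is defined near a compact convex subset of $T$ whose interior contains $u_{s}$ and the arc $\exp (tZ)u_{1},$ $0\leq t\leq 1.$ By (L2), on this set it is a limit of maps $\psi _{i}\in \G_{i}.$ They satisfy $\tilde{\pi}_{i}\circ \psi _{i}=\beta _{i}\circ \tilde{\pi}_{i}$ for some $\beta _{i}\in \Gamma .$

Both $\psi _{i}^{m}(u_{1})$ and $\varphi _{i}(u_{1})$ converge to $\exp (Z)u_{1}.$ So $\theta _{i}:=\alpha _{i}^{-1}\beta _{i}^{m}$ satisfies $\ell _{R_{i}}(\theta _{i})\rightarrow 0.$ Applying (\ref{g3}) to high powers of $\theta _{i},$ we see that $z(\theta _{i})$ and $\omega (\alpha _{i},\theta _{i})$ are $o(N_{i}).$ By (\ref{g1}),
\begin{equation*}
m\,|z(\beta _{i})|\geq (c_{0}-o(1))N_{i}.
\end{equation*}

On the other hand, a Killing field has constant length along its flow lines. Hence $\ell _{sR_{i}}(\beta _{i})\leq w/m$ for large $i.$ The integer $j:=\lfloor m/w\rfloor$ is at least $m/(2w),$ and $\ell _{sR_{i}}(\beta _{i}^{j})\leq 1.$ From (\ref{g4}) we conclude that
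\begin{equation*}
2s^{a}N_{i}\geq |z(\beta _{i}^{j})|\geq \frac{c_{0}-o(1)}{2w}\,N_{i}.
\end{equation*}
Thus $w\geq \frac{1}{4}c_{0}s^{-a},$ which is the desired estimate.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
For Theorem \ref{A} we may assume $n\geq 5,$ by taking the product with a flat torus. Let $a>1+q.$ If $R^{-a}N(R)$ were unbounded, Proposition \ref{Field} would give a field with $|Z|_{h}(u_{s})\geq cs^{1-a}.$ This contradicts Theorem \ref{Decay} for $q<b<a-1.$ Hence, for every choice of $z,$
\begin{equation}
N(R)\leq CR^{a}\qquad \text{for }R\geq 1. \label{g5}
\end{equation}

If $\Gamma$ is not abelian, we can choose $z$ with $\omega \neq 0.$ Since $1+q<2,$ (\ref{g5}) then contradicts (\ref{g2}). So $\Gamma$ is free abelian, and Theorem \ref{A} follows.

Finally, let $z$ be a coordinate function on $\Gamma =\mathbb{Z}^{k}.$ For $R=\max \{|\gamma |,1\}$ we have $\ell _{R}(\gamma )\leq 3,$ and we may assume $D\geq 2.$ So (\ref{g5}) gives $|z(\gamma )|\leq C|\gamma |^{a}.$ This is Theorem \ref{B}.
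\end{proof}

\section{Ancient Ricci flows\label{Flows}}

In this last section, $(M,g(t))$ is as in Theorem \ref{C}. We first verify that Proposition \ref{Field} applies. The role of Theorem \ref{Decay} is then taken by the maximum principle.

Put $g_{R}:=R^{-2}g(-R^{2}),$ and let $x_{R}$ be a fixed point of $\widetilde{M},$ independent of $R.$ By the distance distortion estimate \cite[Lemma 8.3(b)]{Pe}, distances on $M$ and on $\widetilde{M}$ satisfy
\begin{equation*}
\frac{d}{dt}\,d_{t}\geq -\frac{C}{\sqrt{|t|}}.
\end{equation*}
Integration gives (a), as well as a uniform bound for the diameter of $(M,g_{R}).$ The metrics $g_{R}$ and $g_{R/2}$ are uniformly equivalent, so (b) follows by subdividing loops. Property (c) is clear.

The scalar curvature of a compact ancient flow is nonnegative, so $(M,g_{R})$ has volume at least $cR^{-n}.$ By (a), elements of word length at most $R$ satisfy $\ell _{R}\leq C.$ Volume comparison in $(\widetilde{M},g_{R})$ shows that there are at most $CR^{n}$ of them. By \cite{G}, after passing to a finite cover, $\Gamma =\pi _{1}(M)$ is torsion free and nilpotent.

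For $R_{i}\rightarrow \infty ,$ the flows $R_{i}^{-2}g(R_{i}^{2}t)$ subconverge in the sense of \cite[Section 5]{L1}. The limit is a Ricci flow $h(t),$ $-1\leq t<0,$ with $|Rm|\leq K/|t|,$ on a finite disjoint union $U$ of balls. It is invariant under a closed pseudogroup $\G$ satisfying (L1) and (L2), and $U/\G$ is compact. We take $T$ to be the ball at the base point, and $u_{s}=u_{1}$ to be its center. Then $h_{s}=s^{-2}h(-s^{2}).$

\begin{lemma}
\label{Bounded} For every section $Z$ of $\g$ over $T,$ the length $|Z|_{h(t)}(u_{1})$ is bounded on $-1\leq t<0.$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Bounded}]
We may assume $Z\neq 0.$ The field is independent of $t$ and is Killing for each $h(t).$ Therefore $(\partial _{t}-\Delta )|Z|^{2}=-2|\nabla Z|^{2}.$ Skew symmetry gives $|\nabla Z|^{2}\geq 2|\nabla |Z||^{2},$ and hence
\begin{equation}
(\partial _{t}-\Delta )\log |Z|\leq 0 \label{f1}
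\end{equation}
wherever $Z\neq 0.$

For a $\G$-path $c$ from $u_{1},$ let $L_{t}(c)$ be its length, and let $Z_{c}$ be the continuation of $Z$ to its endpoint. Fix a smooth function $\kappa$ with $\kappa =2$ on $[0,1],$ $\kappa (L)=L$ for $L\geq 3,$ and $0\leq \kappa ^{\prime },\kappa ^{\prime \prime }\leq 1.$ For a constant $B$ to be chosen, define
\begin{equation*}
w:=\kappa (L_{t}(c))+B\big(1-\sqrt{|t|}\big),\qquad F(c,t):=\log |Z_{c}|_{h(t)}-w^{2}-3t.
\end{equation*}

Fix $t_{1}<0.$ On $[-1,t_{1}]$ the curvature is bounded, so $\log |Z_{c}|$ grows at most linearly in $L_{t}(c),$ as in (\ref{c1}). Thus only paths of bounded length matter for the supremum of $F.$ Since $\G$ is closed and $U/\G$ is compact, the supremum is attained at some $(c,t).$ We may take $c$ to be a shortest path giving the germ $Z_{c}.$

Suppose that $t>-1.$ If $L_{t}(c)\geq 1,$ then $c$ is a geodesic of length at least $\sqrt{|t|}.$ The variation of $c$ used in the proof of \cite[Lemma 8.3(a)]{Pe} gives a smooth family of paths $c_{y}$ to the points $y$ near its endpoint. At the point in question, $L(y,t):=L_{t}(c_{y})$ satisfies
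\begin{equation*}
|\nabla L|=1,\qquad (\partial _{t}-\Delta )L\geq -\frac{C_{1}}{\sqrt{|t|}},\qquad C_{1}=C_{1}(n,K).
\end{equation*}
With $B:=2C_{1}+2$ we obtain $(\partial _{t}-\Delta )w\geq 0$ and $|\nabla w|\leq 1.$ If $L_{t}(c)<1,$ the same inequalities hold because $\kappa$ is constant near $L_{t}(c).$ In both cases $(\partial _{t}-\Delta )w^{2}\geq -2.$ By (\ref{f1}), $(\partial _{t}-\Delta )F\leq -1,$ which cannot happen at a maximum.

Hence the maximum is attained at $t=-1,$ and it does not depend on $t_{1}.$ Evaluating $F$ on the constant path completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $\Gamma$ is not abelian, choose $z$ with $\omega \neq 0.$ By (\ref{g2}), Proposition \ref{Field} applies with $a=\frac{3}{2}.$ It gives a field with $|Z|_{h(-s^{2})}(u_{1})\geq cs^{-1/2}$ for $0<s\leq 1,$ contrary to Lemma \ref{Bounded}.
\end{proof}

\end{document}
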